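\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\lra}{\longrightarrow}
\newcommand{\palg}{\pi_{\mathrm{alg}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
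\newcommand{\dif}{\mathrm{dif}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the crystabelline correspondence for $\GL_3(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ding's theorem that the Hodge parameter of a generic non-critical
crystabelline representation of dimension $3$ is carried by a locally analytic representation of
$\GL_3(\Q_p)$ occurring in $p$-adic automorphic forms. The proof rests on one explicit relation
between six trianguline deformations, obtained by cutting a single cohomology class into its rows
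and into its columns.
\end{abstract}

\tableofcontents

\section{Introduction}

From dimension $3$ on, the crystalline representations of $\Gal_{\Q_p}$ with given Frobenius
eigenvalues and Hodge--Tate weights have moduli, and the classical local Langlands correspondence
does not see them. Ding \cite{Di24} found the missing parameter for $\GL_3(\Q_p)$ in a locally
analytic representation of length $8$, and proved that this representation occurs in spaces of
$p$-adic automorphic forms. In this note we give a direct proof of his theorem.

We fix some notation. Let $E$ be a large finite extension of $\Q_p$ and $\cR$ the Robba ring over
$E$. Fix integers $h=(h_1>h_2>h_3)$ and smooth characters
$\phi_1,\phi_2,\phi_3:\Q_p^\times\to E^\times$ that are \emph{generic}:
$\phi_i\phi_j^{-1}\neq 1,|\cdot|^{\pm1}$ for $i\ne j$. Let $D$ be a crystabelline
$(\varphi,\Gamma)$-module of weights $h$ with $D[1/t]=\bigoplus_i\cR(\phi_i)[1/t]$. Then
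$D_{\dR}(D)=\bigoplus_iEe_i$, and the Hodge filtration consists of a line $F_1$ inside a plane
$F_2$. Up to a scalar, there is a unique endomorphism $\theta$ of $D_{\dR}(D)$ with image $F_1$
and kernel $F_2$. Let
\[
\ua(D)=(a_1,a_2,a_3)
\]
be the diagonal of its matrix. We call $D$ \emph{non-critical} if all its refinements are
non-critical. In this case the $a_i$ are non-zero, their sum is $0$, and the line $E\ua(D)$
determines $D$ (see \S\,\ref{Shodge}). We call $\ua(D)$ the \emph{Hodge parameter} of $D$.

Let $G=\GL_3(\Q_p)$, and let $\palg$ be the locally algebraic representation of $G$ attached to
the $\phi_i$ and $h$. For each non-zero $\ub\in E^3$ we construct a locally analytic representation
$\pi(\ub)$ of $G$. Its socle is $\palg$, the next layer is a sum of six distinct irreducible
representations, and the last layer is a second copy of $\palg$. This copy is the cosocle when
$b_1b_2b_3\neq0$. Let $\Pi_\infty$ be the patched Banach representation of $G$ of \cite{CEGGPS},
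with its action of the patched deformation ring $R_\infty$.

\begin{theorem}[Ding]\label{Tmain}
(1) (Local correspondence) We have $\pi(\ub)\cong\pi(\ub')$ if and only if $E\ub=E\ub'$. In
particular, two non-critical $D$, $D'$ are isomorphic if and only if
$\pi(\ua(D))\cong\pi(\ua(D'))$.

(2) (Local-global compatibility) Let $\fm$ be a maximal ideal of $R_\infty[1/p]$ with residue field
$E$, and $\rho$ the associated representation of $\Gal_{\Q_p}$. Suppose that $D=D_{\rig}(\rho)$ is
as above and non-critical, and that $\Pi_\infty[\fm]^{\lalg}\ne0$. Then for non-zero $\ub\in E^3$,
\[
\pi(\ub)\hookrightarrow\Pi_\infty[\fm]\quad\text{if and only if}\quad E\ub=E\ua(D).
\]
\end{theorem}

\begin{remark}\label{Rintro}
(1) In \cite{Di24} the filtration is written $F_1=E(e_1+ae_2+e_3)$, $F_2=F_1\oplus E(e_1+e_2)$,
with $a\in E^\times$. Then $\theta=(e_1+ae_2+e_3)\otimes(e_1^*-e_2^*+(a-1)e_3^*)$ and
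$\ua(D)=(1,-a,a-1)$. The value $a=1$ gives a critical $D$, but $\ub=(1,-1,0)$ is allowed in the
theorem. We check in \S\,\ref{Scomp} that $\pi(1,-a,a-1)$ is the representation defined by Ding,
for every $a\in E^\times$. When $\rho$ is automorphic in the setting of \cite{CEGGPS}, its Hecke
eigenspace in completed cohomology is of the form $\Pi_\infty[\fm]$ by \cite[Cor.~2.11]{CEGGPS}. So
Theorem \ref{Tmain} contains \cite[Thm.~1.1]{Di24}, including its crystabelline and patched versions.

(2) The proof in \cite{Di24} goes through ``higher intertwining'' of paraboline deformations, the
correspondence for $\GL_2(\Q_p)$, computations of locally analytic extension groups, and parabolic
Jacquet modules. Two later proofs treat $\GL_n$: see \cite{Di25}, and \cite{BD25}, which also
allows critical $D$. Both compute an extension group of $G$-representations, construct a surjection
$t_D$ from it onto a quotient of $\Ext^1(D,D)$, show that $\ker t_D$ determines $D$, and embed a
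universal extension into $\Pi_\infty$ equivariantly for an Artinian algebra. Our proof is confined
to $\GL_3(\Q_p)$ and needs none of these steps. In particular it computes no extension group of
$G$-representations, and it does not use the infinite fern. Its inputs are common to all three
earlier proofs: the cohomology of $(\varphi,\Gamma)$-modules, the Orlik--Strauch functor,
Emerton's adjunction, and the patched eigenvariety.

(3) Several ideas are borrowed. The principle that a linear relation between trianguline
deformations forces an extra copy of $\palg$ is Ding's \cite{Di24,Di25}; such a copy was first
found, for split $\rho$, in \cite{HHS}. Measuring a deformation by a filtered endomorphism of
$D_{\dR}(D)$ comes from \cite{BHS19} and \cite{BD25}. The latter also fixes a branch of the
logarithm and treats the middle constituents one at a time. The arguments of \S\,\ref{Sadj} are
standard (compare \cite{Br15} and \cite[\S\,4]{Di19}). What we add is the construction by rows
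and columns in \S\,\ref{Srows}, and the direct path from there to the theorem.
\end{remark}

We now describe the proof. Let $\pr_i$ be the projector of $D[1/t]$ onto its $i$-th summand. The
operator $\theta$ lifts to a class $u\in H^1(t^{h_1-h_3}\End D)$. The power of $t$ clears the poles
of the $\pr_i$, so the rows $\pr_iu$ and the columns $u\,\pr_i$ are first order deformations of
$D$. They are trianguline because of their shape, and
\begin{equation}\label{Erel}
\pr_1u+\pr_2u+\pr_3u=u\,\pr_1+u\,\pr_2+u\,\pr_3 .
\end{equation}
On the side of $G$, deforming six parabolic inductions by a logarithm gives six uniserial
representations of length $3$, and $\pi(\ub)$ is their Baer combination with coefficients
$\pm b_i$. The six deformations give maps from these representations to $\Pi_\infty[\fm^2]$. For
$\ub=\ua(D)$, the relation (\ref{Erel}) says that $\fm$ kills the image of $\pi(\ub)$. Conversely,
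an embedding of $\pi(\ub)$ into $\Pi_\infty[\fm]$ forces $\diag(b_i/a_i)$ to commute with $\theta$,
hence to be a scalar.

\section{Hodge filtration and trianguline deformations}

We write $E[\epsilon]$ for the ring of dual numbers, $z:\Q_p^\times\to E^\times$ for the inclusion,
and $\varepsilon=z|\cdot|$. Thus $\cR(\delta z^n)=t^n\cR(\delta)$. For a $(\varphi,\Gamma)$-module
$M$, let $\End M$ be the $(\varphi,\Gamma)$-module of its $\cR$-linear endomorphisms. The group
$H^1(\End M)$ classifies deformations of $M$ over $E[\epsilon]$: a cocycle $c$ multiplies the
actions of $\varphi$ and $\Gamma$ on $M[\epsilon]$ by $1+\epsilon c$. In particular
$H^1(\cR)=\Hom(\Q_p^\times,E)$, where $\psi$ corresponds to the character $1+\epsilon\psi$. We take
the branch of $\log$ with $\log p=0$. Recall that $H^2(\cR(\delta))=0$ unless $\delta=|\cdot|z^n$
with $n\geq1$ (\cite{Liu}, \cite[Prop.~6.2.8]{KPX}).

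\subsection{Hodge filtration}\label{Shodge}

Put $\Delta_i=\cR(\phi_i)$, $\Delta=\bigoplus_i\Delta_i$ and $V=D_{\dR}(\Delta)=\bigoplus_iEe_i$.
We write $\pr_i$ for the $i$-th projector, both on $\Delta[1/t]$ and on $V$. The $\phi_i$ being
distinct, the $\pr_i$ span the equivariant endomorphisms of $\Delta[1/t]$. By Berger's equivalence
\cite{Be}, which is exact and respects tensor products and duals, the $(\varphi,\Gamma)$-modules $D$
with $D[1/t]=\Delta[1/t]$ correspond to the filtrations of $V$. Two of them are isomorphic exactly
when their filtrations differ by a diagonal matrix. If $D$ has weights $h$, the jumps are at the
$-h_i$, with $\Fil^{-h_1}V=V$, $\Fil^{-h_2}V=F_2$ and $\Fil^{-h_3}V=F_1$.

A \emph{refinement} is an ordering $w=(w_1,w_2,w_3)$ of $\{1,2,3\}$. It defines the
\emph{$w$-flag} of $D$, whose $i$-th step is $D\cap\bigoplus_{j\le i}\Delta_{w_j}[1/t]$. It is
non-critical if the graded pieces are the $t^{h_i}\Delta_{w_i}$, that is, if the flag is a
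triangulation with parameter
\[
\delta_w=\phi_{w_1}z^{h_1}\boxtimes\phi_{w_2}z^{h_2}\boxtimes\phi_{w_3}z^{h_3}.
\]
So $D$ is non-critical if and only if, for all $i$,
\begin{equation}\label{Enc}
D\cap\Delta_i[1/t]=t^{h_1}\Delta_i\qquad\text{and}\qquad\pr_i(D)=t^{h_3}\Delta_i .
\end{equation}
On $V$ these conditions read $e_i\notin F_2$ and $\pr_i(F_1)\neq0$. Equivalently, \emph{no entry of
the matrix $\theta$ is zero}. In that case we can rescale the $e_i$ so that $F_2$ is the kernel of
$e_1^*+e_2^*+e_3^*$. This does not change the diagonal $\ua$ of $\theta$, and $F_1$ is then spanned
by $\sum a_ie_i$. Hence $E\ua$ is a complete invariant of $D$. From now on $D$ is non-critical, and
we fix $\theta$ and its diagonal $\ua$.

The next lemma recalls the dual exponential map. We abbreviate $\Fil^jD_{\dR}(M)$ to $\Fil^j(M)$,
so that $\Fil^0(t^mM)=\Fil^m(M)$.

\begin{lemma}\label{Lnu}
For de Rham $M$ there is a functorial linear map $\nu:H^1(M)\to\Fil^0(M)$. It vanishes on de Rham
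classes, and $\nu(\log)=1$ for $M=\cR$. If $m\ge1$ and $\Fil^m(M)=0$, there is an exact sequence
\[
H^1(t^mM)\lra H^1(M)\xrightarrow{\ \nu\ }\Fil^0(M)\lra H^2(t^mM).
\]
\end{lemma}

\begin{proof}
Localization at the zeros of $t$ identifies $M/t^m$ with
$\varinjlim_r\prod_{n\geq r}D^+_{\dif,n}(M)/t^m$, and $\varphi$ with the shift (see
\cite{Co,Liu}). So $\varphi-1$ is surjective on $M/t^m$, with kernel
\[
D^+_{\dif}(M)/t^m=\bigoplus_{j\in\mathbb Z}\Q_p(\mu_{p^\infty})\,t^{-j}\otimes_{\Q_p}
\Fil^j(M)/\Fil^{j+m}(M).
\]
Hence $H^1(M/t^m)=H^1(\Gamma,D^+_{\dif}(M)/t^m)$. Only $j=0$ contributes, and cup product with
$\log\varepsilon$ identifies this group with $\Fil^0(M)/\Fil^m(M)$. The long exact sequence for
$t^mM\subset M$ now gives the sequence and the map $\nu$, which does not depend on $m$ and sends
$\log$ to $1$. A de Rham extension of $\cR$ by $M$ is surjective on $\Fil^0=(D^+_{\dif})^\Gamma$. It
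therefore splits after applying $D^+_{\dif}$, and $\nu$ kills its class.
\end{proof}

\subsection{Rows and columns}\label{Srows}

Put $k=h_1-h_3$ and $\cH=t^k\End D$. By (\ref{Enc}), $t^k\pr_i\in\End D$. So $f\mapsto\pr_if$ and
$f\mapsto f\,\pr_i$ are morphisms of $(\varphi,\Gamma)$-modules $\cH\to\End D$. Define the diagonal
entry $d_i(f)$ by $\pr_if\,\pr_i=d_i(f)\pr_i$. It is the scalar by which $\pr_if$ acts on
$D\cap\Delta_i[1/t]$, so $d_i$ is a morphism $\cH\to\cR$. Finally,
$\Fil^0(\cH)=\Fil^k\End(V)=E\theta$.

\begin{lemma}\label{Lu}
There is $u\in H^1(\cH)$ such that $\nu(u)=\theta$ and $d_i(u)=a_i\log$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The module $t\cH$ is a successive extension of modules $\cR(\phi_i\phi_j^{-1}z^n)$, so
$H^2(t\cH)=0$ by genericity. As $\Fil^1(\cH)=0$, Lemma \ref{Lnu} gives $u_0$ with $\nu(u_0)=\theta$.
By functoriality $\nu(d_i(u_0)-a_i\log)=0$. By Lemma \ref{Lnu} again, $d_i(u_0)-a_i\log$ comes from
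some $y_i\in H^1(t^{2k}\cR)$, and $\nu(y_i)=0$ because $\Fil^0(t^{2k}\cR)=0$. Since
$t^{2k}\pr_i\in\cH$, we can take $u=u_0-\sum_iy_i\,\pr_i$.
\end{proof}

Let $\cS=\{1,2,3\}\times\{+,-\}$. For $s\in\cS$ we define a class $u_s\in H^1(\End D)$, and an
additive character $\psi_s$ of $T=(\Q_p^\times)^3$, by
\[
u_{i,+}=a_i^{-1}\,\pr_iu,\quad\psi_{i,+}=(\log,0,0),\qquad\qquad
u_{i,-}=a_i^{-1}\,u\,\pr_i,\quad\psi_{i,-}=(0,0,\log).
\]
A refinement $w$ is \emph{adapted} to $(i,+)$ if $w_1=i$, and to $(i,-)$ if $w_3=i$.

\begin{proposition}\label{Pgal}
(1) If $w$ is adapted to $s$, the $w$-flag lifts to a triangulation of the deformation $u_s$, with
parameter $\delta_w(1+\epsilon\psi_s)$.

(2) For $\ub\in E^3$ put $u(\ub)=\sum_ib_i(u_{i,+}-u_{i,-})$. If $\ub\in E\ua$, then $u(\ub)=0$.
Otherwise $u(\ub)$ is not de Rham.
\end{proposition}

\begin{proof}
(1) Let $f\in\cH$. If $w_1=i$, then $\pr_if$ maps $D$ into the first step of the $w$-flag. So it
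preserves the flag, and acts on the graded pieces by $(d_i(f),0,0)$. If $w_3=i$, then $f\,\pr_i$
kills the second step. So it preserves the flag, and acts on the graded pieces by $(0,0,d_i(f))$.
Apply this to the values of a cocycle representing $u$, and use $d_i(u)=a_i\log$.

(2) We have $u(\ua)=0$ because $\sum_i\pr_i=1$. In general, put $A=\diag(b_i/a_i)$. Then
\[
\nu(u(\ub))=A\theta-\theta A,
\]
whose $(i,j)$ entry is $(b_i/a_i-b_j/a_j)\theta_{ij}$. No $\theta_{ij}$ is zero, so this matrix
vanishes only if $\ub\in E\ua$.
\end{proof}

\section{Locally analytic representations of $\GL_3(\Q_p)$}

We work in the abelian category of admissible locally analytic representations of $G$ over $E$.
The constructions of this section depend only on the $\phi_i$ and on $h$.

\subsection{Preliminaries and notation}

Let $B=TN$ and $B^-$ be the upper and lower triangular Borel subgroups, $\delta_B$ the modulus
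character of $B$, and $\fg$, $\fb$ the Lie algebras of $G$, $B$. Put
\[
\eta=\varepsilon^{-2}\boxtimes\varepsilon^{-1}\boxtimes1,\qquad\lambda=(h_1-2,h_2-1,h_3),\qquad
\chi_w=\delta_w\eta=z^\lambda\chi_w^\infty ,
\]
so that $\chi_w^\infty$ is smooth. The \emph{companions} of $\chi_w$ are the characters
$\chi_wz^{h'-h}$, where $h'\neq h$ is a rearrangement of $h$. Let $L(\lambda)$ be the algebraic
representation of highest weight $\lambda$. By genericity,
\[
\palg=L(\lambda)\otimes_E(\Ind_{B^-}^G\chi_w^\infty)^\infty\ \subset\ (\Ind_{B^-}^G\chi_w)^{\an}
\]
is absolutely irreducible, and its isomorphism class does not depend on $w$.

Let $\xi$ be a finite dimensional locally analytic representation of $T$. We identify compactly
supported locally analytic functions $N\to\xi$ with elements of $(\Ind_{B^-}^G\xi)^{\an}$ supported
in $B^-N$. The locally constant ones form a $B$-stable subspace $C_c^\infty(N,\xi)$. As in
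\cite{Em2}, let $I(\xi)$ be the closed $G$-subrepresentation that it generates. For example
$I(\chi_w)=\palg$.

Let $s\in\cS$ and let $w$ be adapted to $s$. Let $P_s\supset B^-$ be the parabolic subgroup whose
Levi subgroup $L_s$ is $\GL_1\times\GL_2$ for $s=(i,+)$, and $\GL_2\times\GL_1$ for $s=(i,-)$. Write
$L_s(\lambda)$ for the algebraic representation of $L_s$ of highest weight $\lambda$, and put
\[
\sigma_s^\infty=(\Ind_{B^-\cap L_s}^{L_s}\chi_w^\infty)^\infty,\qquad
\sigma_s=L_s(\lambda)\otimes_E\sigma_s^\infty,\qquad
I_s=(\Ind_{P_s}^G\sigma_s)^{\an},\qquad C_s=I_s/\palg .
\]
Here $\palg\subset I_s\subset(\Ind_{B^-}^G\chi_w)^{\an}$. The representation $\sigma_s^\infty$ is
absolutely irreducible, and is the same for the two adapted $w$.

\begin{lemma}\label{LC}
(1) The $C_s$ are irreducible, pairwise non-isomorphic, and not isomorphic to $\palg$.

(2) For some companion $\chi'$ of $\chi_w$, there is a non-zero $B$-map
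$C_c^\infty(N,\chi')\to C_s$.
\end{lemma}

\begin{proof}
(1) We use the exact functor $\cF_P^G(M,\sigma)$ of \cite{OS}. If $M$ is simple, $P$ is maximal for
$M$, and $\sigma$ is smooth irreducible, then $\cF_P^G(M,\sigma)$ is irreducible \cite{OS} and
determines $(P,M,\sigma)$ \cite[Cor.~2.7]{Br16}. Now $I_s=\cF_{P_s}^G(M_s,\sigma_s^\infty)$, where
$M_s$ is the generalized Verma module induced from $L_s(\lambda)^\vee$. For $\mathfrak{gl}_3$ this
module has length $2$, with quotient $L(\lambda)^\vee$ and an infinite dimensional simple submodule
$M_s'$. So $C_s=\cF_{P_s}^G(M_s',\sigma_s^\infty)$ with $P_s$ maximal for $M_s'$. The group $P_s$
gives the sign of $s$, and the action of $\GL_1$ on $\sigma^\infty_s$ gives $\phi_i$.

(2) Say $s=(i,+)$. Let $x:N\to\Q_p$ be the $(1,2)$ entry and $m=h_1-h_2=\lambda_1-\lambda_2+1$. Let
$f\in C_c^\infty(N,E)$ be non-zero. The functions $x^jf$ are locally constant under left translation
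by $N\cap L_s$, so they lie in $I_s$. Viewed as a space of polynomials on $N$, $L(\lambda)$ contains
$x^j$ exactly for $j<m$. So $x^jf\in\palg$ exactly for $j<m$. Since $N$ translates $x$ by constants,
$f\mapsto x^mf$ is an injective $B$-map $C_c^\infty(N,\chi_wz^{(-m,m,0)})\to C_s$. For $s=(i,-)$,
use the $(2,3)$ entry and $m=h_2-h_3$.
\end{proof}

\subsection{Six extensions of length three}

The character $\psi_s$ extends to $L_s$ through its factor $\GL_1$. The representation
\[
\widetilde I_s=\big(\Ind_{P_s}^G\sigma_s\otimes_E(1+\epsilon\psi_s)\big)^{\an}\ \subset\
(\Ind_{B^-}^G\widetilde\chi_s)^{\an},\qquad\text{where }\widetilde\chi_s=\chi_w(1+\epsilon\psi_s),
\]
is a self-extension of $I_s$. Let $X_s\subset\widetilde I_s$ be the preimage of $\palg$ under
reduction modulo $\epsilon$. Identifying $I_s$ with $\epsilon\widetilde I_s$, we get a filtration
\[
\palg\subset I_s\subset X_s\qquad\text{with graded pieces}\qquad\palg,\ C_s,\ \palg .
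\]
The endomorphism $\epsilon$ of $X_s$ has kernel $I_s$ and image $\palg$.

\begin{lemma}\label{LX}
The only subrepresentations of $X_s$ are $0$, $\palg$, $I_s$ and $X_s$. Moreover
$X_s=I(\widetilde\chi_s)$.
\end{lemma}

\begin{proof}
Suitably normalized, the Casimir element $\Omega$ of $\mathfrak{sl}_3$ acts on
$(\Ind_{B^-}^G\widetilde\chi_s)^{\an}$ by $\sum_{i<j}(\tilde h_i-\tilde h_j)^2$, where $\tilde h$ is
$(h_1+\epsilon,h_2,h_3)$ or $(h_1,h_2,h_3+\epsilon)$ according to the sign of $s$. The coefficient of
$\epsilon$ is $2(2h_1-h_2-h_3)$ or $2(2h_3-h_1-h_2)$, and is not zero.

Suppose one of the extensions $I_s$ and $X_s/\palg$ splits. Removing $C_s$, we obtain a quotient or
a subrepresentation $Y$ of $X_s$ which is a self-extension of $\palg$, and on which $\epsilon\ne0$.
So $\Omega$ is not semisimple on $Y$. But $\mathfrak{sl}_3$ acts locally finitely on $Y$, hence
semisimply by Weyl's theorem. This contradiction shows that neither extension splits, which is
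the first assertion.

The space $C_c^\infty(N,\widetilde\chi_s)$ lies in $\widetilde I_s$, and its reduction modulo
$\epsilon$ is a non-zero subspace of $\palg$. So it lies in $X_s$ and not in $I_s$. By the first
assertion it generates $X_s$.
\end{proof}

\subsection{The crystabelline correspondence}

Let $X$ be the amalgamated sum of the six $X_s$ over $\palg$, and $\pi_1\subset X$ the sum of the
$I_s$. Let $\epsilon_s:X\to\palg$ be equal to $\epsilon$ on $X_s$ and to $0$ on the other five
summands. Then $\pi_1/\palg=\bigoplus_sC_s$, and the $\epsilon_s$ identify $X/\pi_1$ with
$\palg^{\oplus6}$. For non-zero $\ub\in E^3$ we define
\[
\pi(\ub)=\{x\in X\ :\ \text{for some }y\in\palg,\ \ \epsilon_{i,+}x=b_iy\ \text{ and }\
\epsilon_{i,-}x=-b_iy\ \text{ for all }i\}.
\]
This subrepresentation depends only on $E\ub$. With $q(x)=y$, there is an exact sequence
\[
0\lra\pi_1\lra\pi(\ub)\xrightarrow{\ q\ }\palg\lra0 .
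\]

\begin{proposition}\label{Pstr}
(1) The socle of $X$ is $\palg$. The socle filtration of $\pi(\ub)$ has layers $\palg$,
$\bigoplus_sC_s$, $\palg$. If $b_1b_2b_3\ne0$, the cosocle of $\pi(\ub)$ is $\palg$.

(2) Suppose $\Hom_G(C_s,W)=0$ for all $s$. Then two maps $\pi(\ub)\to W$ which agree on $\palg$
differ by $g\circ q$, for some $g\in\Hom_G(\palg,W)$.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{LX}, $X/\palg=\bigoplus_sX_s/\palg$ has socle $\bigoplus_sC_s$. The $C_s$ are
distinct, so an irreducible subrepresentation of $X$ other than $\palg$ would map onto one of
them. It would then split $I_s$, which is impossible. This gives the first two claims. If no $b_i$
vanishes, a subrepresentation of $\pi(\ub)$ not contained in $\pi_1$ projects onto every
$X_s/\palg$, by Lemma \ref{LX}. It then has all eight constituents. So $\pi_1$ is the only maximal
subrepresentation.

(2) The difference kills $\palg$, and then it kills $\pi_1$, as $\pi_1/\palg=\bigoplus_sC_s$.
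\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain} (1)]
Let $f:\pi(\ub)\to\pi(\ub')\subset X$ be an isomorphism. After scaling, $f$ is the identity on the
socle. By Proposition \ref{Pstr}, $f(x)-x=g(q(x))$ for some $g:\palg\to X$, and $g$ takes values in
the socle $\palg\subset\pi(\ub)$. So $\pi(\ub')\subset\pi(\ub)$, that is, $E\ub'=E\ub$. The converse
is clear, and the statement on $D$, $D'$ follows from \S\,\ref{Shodge}.
\end{proof}

\subsection{Comparison with Ding's construction}\label{Scomp}

This subsection is not used in the proof of Theorem \ref{Tmain}. We first recall the definition in
\cite[\S\,3.3]{Di24}. For an additive character $\psi$ of $T$, the representation
$(\Ind_{B^-}^G\chi_w(1+\epsilon\psi))^{\an}$ pulls back to an extension of $\palg$ by
$(\Ind_{B^-}^G\chi_w)^{\an}$. This comes from a unique extension of $\palg$ by
$I_{w_1,+}+I_{w_3,-}$, whose push-out is a class $\zeta_w(\psi)\in\Ext^1_G(\palg,\pi_1)$, linear in
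$\psi$. By construction $\zeta_w(\psi_s)=[X_s]$ if $w$ is adapted to $s$. For every $w$,
$\zeta_w(\log,\log,\log)$ is the class $Z$ of $\palg\otimes(1+\epsilon\log\det)$.

Given $a\in E^\times$, let $D'\subset C'$ be the $(\varphi,\Gamma)$-modules in
$(\Delta_1\oplus\Delta_2)[1/t]$ with weights $(h_1,h_2)$ and $(h_2,h_3)$, and with Hodge lines
$E(e_1+e_2)$ and $E(e_1+ae_2)$. Ding uses linear maps $i^-$ and $i^+$ from $H^1(\End D')$ and
$H^1(\End C')$ to $\Ext^1_G(\palg,\pi_1)$. Consider a deformation that is trianguline for an ordering
$(i,j)$ of $\{1,2\}$, with parameter moving by $(\psi,\psi')$. Then $i^-$ sends it to
$\zeta_{(i,j,3)}(\psi,\psi',0)$, and $i^+$ sends it to $\zeta_{(3,i,j)}(0,\psi,\psi')$. His
representation has class $i^-(c)-i^+(c)$, for any $c\in H^1(\Hom_\cR(C',D'))$ whose images in
$H^1(\End D')$ and $H^1(\End C')$ are not de Rham.

\begin{proposition}
Ding's representation is isomorphic to $\pi(a_1,a_2,a_3)$, where $(a_1,a_2,a_3)=(1,-a,a-1)$.
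\end{proposition}

\begin{proof}
Put $\cH'=t^k\Hom_\cR(D',C')$. For $f\in\cH'$ we have $\pr_if\in\End D'$ and $f\,\pr_i\in\End C'$,
since $t^k\pr_i(C')\subset D'$. The line $\Fil^0(\cH')$ is spanned by
$\theta'=(e_1+ae_2)\otimes(e_1^*-e_2^*)$, which has diagonal $(a_1,a_2)$. The proof of Lemma
\ref{Lu} gives $u'\in H^1(\cH')$ with $\nu(u')=\theta'$ and $d_i(u')=a_i\log$.

The adjugate $f^*=\tr(f)-f$ maps $C'$ into $D'$. Indeed, for $x\in C'$ and all $y\in D'$ we have
$f^*x\wedge y=x\wedge fy\in t^k\det C'=\det D'$. So we can take $c=(u')^*$, as
$\nu(c)=(\theta')^*\neq0$. Its two images are
\[
-a_3\log-\pr_1u'-\pr_2u'\qquad\text{and}\qquad-a_3\log-u'\,\pr_1-u'\,\pr_2 .
\]
Each term is trianguline, as in Proposition \ref{Pgal} (1). Therefore
\begin{align*}
i^-(c)&=-a_3(Z-[X_{3,-}])-a_1[X_{1,+}]-a_2[X_{2,+}],\\
i^+(c)&=-a_3(Z-[X_{3,+}])-a_1[X_{1,-}]-a_2[X_{2,-}].
\end{align*}
The difference is $-\sum_ia_i([X_{i,+}]-[X_{i,-}])$, which is minus the class of $\pi(a_1,a_2,a_3)$.
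\end{proof}

\section{Local-global compatibility}

\subsection{The patched setting}

Let $\fm$, $\rho$ and $D$ be as in Theorem \ref{Tmain} (2). We normalize the twist of $\Pi_\infty$
by powers of $\varepsilon\circ\det$ as in \cite{Di24}. Write
$R_\infty=R^\square_{\overline\rho}\,\widehat\otimes\,R^\wp_\infty$, where the first factor is the
framed deformation ring of $\overline\rho$. The space $\fX^\wp=(\Spf R^\wp_\infty)^{\rig}$ is smooth,
because $R^\wp_\infty$ is formally smooth over a completed tensor product of potentially crystalline
deformation rings (\cite[\S\,2]{CEGGPS}, \cite[Thm.~3.3.8]{Ki}). For $n=1,2$, let $W_n$ be the space
of locally analytic vectors in the admissible Banach representation $\Pi_\infty[\fm^n]$. We use the
following known facts.

\begin{itemize}
\item[(A)] We have $\Pi_\infty[\fm]^{\lalg}\cong\palg$, and we fix an inclusion $\palg\subset W_1$.
The ring $R^\square_{\overline\rho}$ acts on $\Hom_G(\palg,\Pi_\infty)$ through a potentially
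crystalline deformation ring (\cite[Lem.~4.17, Thm.~4.35]{CEGGPS}).

\item[(B)] The trianguline variety $X_{\tri}$ is the Zariski closure, in
$(\Spf R^\square_{\overline\rho})^{\rig}\times\widehat T$, of the set of $(\rho',\delta)$ with
$\delta$ regular and $\rho'$ trianguline of parameter $\delta$. It is smooth at $(\rho,\delta_w)$. Its
completion there classifies the framed deformations of $\rho$ with a triangulation lifting the
$w$-flag, and the map to $\widehat T$ is the parameter (\cite[Thm.~2.6]{BHS17} and its proof).

\item[(C)] The Jacquet module $J_B(\Pi_\infty^{R_\infty\text{-}\an})$ is dual to the global sections
of a coherent sheaf $\cM$ on the quasi-Stein space $(\Spf R_\infty)^{\rig}\times\widehat T$. Its
$\fm^n$-torsion is $J_B(W_n)$. Embed $\cY=X_{\tri}\times\fX^\wp$ in this space using
$\delta\mapsto\delta\eta\delta_B$. Then the support of $\cM$ is a union of irreducible components of
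$\cY$ (\cite[\S\,3, Thm.~3.21]{BHS17}; see \cite[\S\,4.1]{Di19} for the version at a single place
above $p$).

\item[(D)] Let $W$ be the space of locally analytic vectors in an admissible Banach representation
of $G$, and $\xi$ a finite dimensional locally analytic representation of $T$. Functorially in both,
\[
\Hom_B(C_c^\infty(N,\xi),W)=\Hom_T(\xi\delta_B,J_B(W))
\]
(\cite[Thm.~3.5.6]{Em1}). A map on the left extends to a $G$-map $I(\xi)\to W$ if and only if it is
\emph{balanced} (\cite[Thm.~0.13]{Em2}). This means that the induced map
$\mathrm U(\fg)\otimes_{\mathrm U(\fb)}C_c^\infty(N,\xi)\to W$ vanishes on the kernel of
$\mathrm U(\fg)\otimes_{\mathrm U(\fb)}C_c^\infty(N,\xi)\to(\Ind_{B^-}^G\xi)^{\an}$.
\end{itemize}

\subsection{Tangent vectors and Emerton's adjunction}\label{Sadj}

Fix $s\in\cS$ and an adapted refinement $w$.

\begin{lemma}\label{Lcomp}
For every companion $\chi'$ of $\chi_w$ we have $\Hom_B(C_c^\infty(N,\chi'),W_2)=0$. In particular
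$\Hom_G(C_s,W_2)=0$.
\end{lemma}

\begin{proof}
Write $\chi'=\chi_wz^{h'-h}$. If the space is non-zero, then by (D), $J_B(W_2)$ has an eigenvector
for $\chi'\delta_B$. As $\fm$ acts nilpotently, there is one killed by $\fm$. By (C),
$(\rho,\delta_wz^{h'-h})\in X_{\tri}$.

At every point $(\rho',\delta_1\boxtimes\delta_2\boxtimes\delta_3)$ of $X_{\tri}$ there are non-zero
morphisms $\cR(\delta_1)\to D_{\rig}(\rho')$ and $D_{\rig}(\rho')\to\cR(\delta_3)$. Indeed, this holds
on a dense subset. It is a closed condition, because the cohomology of a family is computed by a
perfect complex in degrees $[0,2]$, compatibly with base change (\cite[\S\,4.4]{KPX}). So there are
non-zero morphisms $t^{h_1'}\Delta_{w_1}\to D$ and $D\to t^{h_3'}\Delta_{w_3}$. These are multiples of
the inclusion and of $\pr_{w_3}$, and (\ref{Enc}) gives $h_1'\ge h_1$ and $h_3'\le h_3$. Thus $h'=h$, a
contradiction. The last claim follows from Lemma \ref{LC}.
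\end{proof}

\begin{lemma}\label{Ladj}
For $\xi\in\{\chi_w,\widetilde\chi_s\}$ and $n=1,2$, we have
$\Hom_G(I(\xi),W_n)=\Hom_T(\xi\delta_B,J_B(W_n))$.
\end{lemma}

\begin{proof}
By (D), we must show that every $B$-map $C_c^\infty(N,\xi)\to W_n$ is balanced. Put
$M=\mathrm U(\fg)\otimes_{\mathrm U(\fb)}\xi$. Then
$\mathrm U(\fg)\otimes_{\mathrm U(\fb)}C_c^\infty(N,\xi)=M\otimes_EC_c^\infty(N,E)$, with $\fg$ acting
on the first factor and $B$ diagonally. Since $\fg$ acts on functions on $N$ by differential
operators, the kernel in (D) is $K\otimes_EC_c^\infty(N,E)$, where $K$ is the kernel of the $\fg$-map
from $M$ to $\xi$-valued polynomials on $N$ that sends $1\otimes\xi$ to the constants.

Now $K$ meets $1\otimes\xi$ trivially, and $1\otimes\xi$ is the whole generalized weight space of $M$
for $\lambda$. So the $(\fg,B)$-module $K$ has a finite filtration whose graded pieces are simple
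highest weight modules $L$, with $T$ acting on the highest weight line by a companion $\chi'$. If our
map were non-zero on $K\otimes C_c^\infty(N,E)$, the first step on which it is non-zero would give a
non-zero $(\fg,B)$-map $L\otimes C_c^\infty(N,E)\to W_n$. The source is generated over $\fg$ by
$C_c^\infty(N,\chi')$, so this contradicts Lemma \ref{Lcomp}.
\end{proof}

A \emph{tangent vector} is a linear form $\tau$ on $\fm/\fm^2$. It defines an $E$-algebra map
$R_\infty[1/p]\to E[\epsilon]$ sending $r\in\fm$ to $\tau(r)\epsilon$. This gives a deformation of
$\rho$, hence a class $[\tau]\in H^1(\End D)$. The map $\tau\mapsto[\tau]$ is linear. It is surjective
because the completion of $R^\square_{\overline\rho}[1/p]$ at $\rho$ is the framed deformation ring
of $\rho$.

\begin{proposition}\label{Ptan}
Let $\tau$ be a tangent vector with $[\tau]=u_s$. The inclusion $\palg\subset W_1$ extends to a
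$G$-map $\Phi_s:X_s\to W_2$ such that
\[
r\,\Phi_s(x)=\tau(r)\,\epsilon x\qquad\text{for all }r\in\fm,\ x\in X_s .
\]
\end{proposition}

\begin{proof}
Consider the point $y=(\fm,\chi_w\delta_B)$ of $\cY$. By (C) and Lemma \ref{Ladj}, the fibre of $\cM$
at $y$ is dual to $\Hom_G(\palg,W_1)$, which is a line by (A). So $\cM$ is cyclic near $y$. As $\cY$ is
smooth at $y$, the support of $\cM$ contains a neighbourhood of $y$ in $\cY$. Hence $\cM|_{\cY}$ is
free of rank one near $y$.

By Proposition \ref{Pgal} (1) and (B), the pair $(\tau,\widetilde\chi_s\delta_B)$ is an
$E[\epsilon]$-point of $\cY$ at $y$. It is a closed immersion since $\psi_s\ne0$. The pull-back of
$\cM$ to this point is thus a quotient of the global sections of $\cM$, and is free of rank one over
$E[\epsilon]$. Dualizing, we get an injective $T$-map $e:\widetilde\chi_s\delta_B\to J_B(W_2)$ with
$r\circ e=\tau(r)\,e\circ\epsilon$ for $r\in\fm$.

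By Lemmas \ref{LX} and \ref{Ladj}, $e$ corresponds to a map $\Phi_s:X_s\to W_2$. By functoriality,
$r\circ\Phi_s=\tau(r)\,\Phi_s\circ\epsilon$ and $\Phi_s\circ\epsilon\neq0$. So the restriction of
$\Phi_s$ to $\palg=\epsilon X_s$ is non-zero and killed by $\fm$. By (A), it is the fixed inclusion
after scaling $\Phi_s$.
\end{proof}

\subsection{The extra locally algebraic constituent}

\begin{proof}[Proof of Theorem \ref{Tmain} (2)]
Choose tangent vectors $\tau_s$ with $[\tau_s]=u_s$, and put
$\tau_{\ub}=\sum_ib_i(\tau_{i,+}-\tau_{i,-})$, so that $[\tau_{\ub}]=u(\ub)$. By Proposition
\ref{Pgal} (2), $[\tau_{\ua}]=0$. Replacing $\tau_{1,+}$ by $\tau_{1,+}-a_1^{-1}\tau_{\ua}$, we may
therefore assume $\tau_{\ua}=0$. The six maps $\Phi_s$ of Proposition \ref{Ptan} agree on $\palg$, so
they define a map $\Phi:X\to W_2$. It is injective because it is injective on the socle. For
$r\in\fm$ we have $r\,\Phi(x)=\sum_s\tau_s(r)\,\epsilon_sx$, and hence
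\begin{equation}\label{Ekey}
r\,\Phi(x)=\tau_{\ub}(r)\,q(x)\qquad\text{for all }r\in\fm,\ x\in\pi(\ub).
\end{equation}
For $\ub=\ua$ the right side is zero. So $\Phi$ embeds $\pi(\ua)$ into $\Pi_\infty[\fm]$.

Conversely, let $f:\pi(\ub)\hookrightarrow\Pi_\infty[\fm]$ be an embedding. It factors through $W_1$,
and by (A) we can scale it to agree with $\Phi$ on $\palg$. By Lemma \ref{Lcomp} and Proposition
\ref{Pstr} (2), $\Phi-f=g\circ q$ on $\pi(\ub)$, for some $g\in\Hom_G(\palg,W_2)$. Since $\fm$ kills
$f$, (\ref{Ekey}) becomes
\[
r\,g(y)=\tau_{\ub}(r)\,y\qquad\text{for all }r\in\fm,\ y\in\palg .
\]
Let $J\subset R^\square_{\overline\rho}$ be the ideal defining the potentially crystalline quotient in
(A). It kills the inclusion $\palg\subset W_1$, so $J\subset\fm$. It also kills $g$, so
$\tau_{\ub}(J)=0$. Thus the deformation $[\tau_{\ub}]=u(\ub)$ is potentially crystalline, and in
particular de Rham. By Proposition \ref{Pgal} (2), $\ub\in E\ua$.
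\end{proof}

\end{document}
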